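\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{The eleven spectra of composition operators on the Schwartz space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spectrum of every composition operator on the Schwartz space $\Sc(\R)$. Exactly eleven subsets of the plane occur, and they are told apart by conditions on the iterates of the symbol and their first derivatives. In particular, the spectrum meets the unit circle in $\emptyset$, $\{1\}$, $\{-1,1\}$ or the whole circle. There is no finite list in several variables. For $d\geq 3$ and any nonempty $G_\delta$ subset $G$ of the circle, the open unit disc together with the integer powers of the elements of $G$ is the spectrum of a composition operator on $\Sc(\R^d)$.
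\end{abstract}

\section{Introduction and notation}

We consider the equation $f\circ\varphi-\lambda f=g$ in the Schwartz space $\Sc(\R)$ and ask for which $\lambda\in\C$ it has a unique solution for every $g$. The remaining values of $\lambda$ form the spectrum $\sigma(C_\varphi)$ of the composition operator $C_\varphi f=f\circ\varphi$. The functions $\varphi$ for which $C_\varphi$ acts continuously on $\Sc(\R)$, called symbols, were described by Galbis and Jord\'a \cite{GJ}. Fern\'andez, Galbis and Jord\'a began the study of the spectrum in \cite{FGJ1}. They computed it for translations, dilations and $\sqrt{x^2+1}$, and found that it need be neither closed nor bounded. In \cite{FGJ2} they settled the polynomials of even degree without fixed points, the quadratic polynomials and the cubics with positive leading coefficient, and obtained partial results for other polynomials and for monotone symbols. The same problem for real analytic functions is treated by Bonet and Doma\'nski \cite{BD}. Later work on the dynamics of these operators and their relatives includes \cite{AJM,AFG,AJK,HR}.

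\par\medskip
We solve the problem for arbitrary symbols. Let $\D$ be the open unit disc and $\T$ its boundary. We prove that the spectra of composition operators on $\Sc(\R)$ are precisely
\begin{gather*}
\{1\},\qquad \{-1,1\},\qquad \T,\qquad \overline\D\setminus\{0\},\qquad \C\setminus\D,\qquad \C\setminus\{0\},\\
\{0\},\qquad \D,\qquad \D\cup\{1\},\qquad \overline\D,\qquad \C,
\end{gather*}
and we characterize the symbols that give each set (Theorem \ref{main}). Examples for ten of these sets can be read off from \cite{FGJ1,FGJ2}. The set $\D\cup\{1\}$ appears to be new.

\par\medskip
The finiteness of the list is decided on the unit circle. Kamowitz and Scheinberg \cite{KS} showed that the spectrum of a non periodic automorphism of a semisimple commutative Banach algebra contains $\T$. For Fr\'echet algebras this is false, because small divisors can be absorbed by a loss of derivatives. In Section 3 we prove that on the line a single point of $\T$ outside the spectrum still forces the symbol to be an involution or to move all points in the same direction. In the second case we find exactly when the equation can be solved. Section 4 deals with $|\lambda|\neq1$, and Section 5 contains the classification. As in \cite{FGJ1,FGJ2}, obstructions come from following test functions along orbits. The difficulty for a general symbol is that an orbit may return close to itself, so that its contributions cancel.

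\par\medskip
Section 6 shows that the theorem is special to one variable. There are uncountably many spectra on $\Sc(\R^2)$. For $d\geq3$, every $G_\delta$ subset of $\T$ that is closed under integer powers equals $\sigma(C_\varphi)\cap\T$ for some symbol on $\R^d$. We do not classify the spectra in several variables.

\par\medskip
We write $\br x=2+|x|$, so that multiplicative constants can be absorbed in powers of $\br x$. The topology of $\Sc=\Sc(\R)$ is given by the norms
$$\|f\|_k=\sup_{x\in\R}\,\max_{0\leq j\leq k}\br x^k|f^{(j)}(x)|.$$
In this notation the description of the symbols reads as follows.

\begin{thm}[{\cite[Theorem 2.3]{GJ}}]\label{symbols}
A smooth function $\varphi:\R\to\R$ is a symbol if and only if for every $j\geq0$ there is $p$ with $\br x+|\varphi^{(j)}(x)|\leq\br{\varphi(x)}^p$ for all $x$.
\end{thm}

The $n$-th iterate of $\varphi$ is $\varphi_n$, and $x_n=\varphi_n(x)$. We put $T=C_\varphi$ and, when $\lambda\notin\sigma(T)$, $R=(T-\lambda)^{-1}$. For each $k$ there are then $r$ and $C$ such that
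\begin{equation}\label{cont}
\|Rg\|_k\leq C\|g\|_r,\qquad g\in\Sc.
\end{equation}
If $\lambda\neq0$ and $f=Rg$, iteration of the equation gives
\begin{equation}\label{iter}
f(x)=\lambda^{-n}f(x_n)-\sum_{m=0}^{n-1}\lambda^{-m-1}g(x_m).
\end{equation}
Fix a smooth $\rho:\R\to[0,1]$ with support in $(-\frac12,\frac12)$ and equal to $1$ near $0$. For $y\in\R$ and $0<\delta\leq1$ let $g_{y,\delta}(t)=\rho((t-y)/\delta)e^{i(t-y)}$. Then
$$|g_{y,\delta}|\leq1,\qquad g_{y,\delta}(y)=|g_{y,\delta}'(y)|=1,\qquad \|g_{y,\delta}\|_r\leq C_r(\br y/\delta)^r.$$
The constants $C$ may change from line to line, but never depend on the point or on the number of iterations. The length of an interval $I$ is $|I|$.

\section{Growth conditions on the iterates}

Put $v(x)=\varphi(x)-x$ and $w(x)=\min\{1,|v(x)|\}$. The spectrum will be described by the four conditions below. Each inequality is required for all $x\in\R$ and $n\geq0$.
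\begin{itemize}
\item[(A)] There is $p$ such that $2^n+|\varphi_n'(x)|\leq\br{x_n}^p$.
\item[(B)] There is $p$ such that $n+|\varphi_n'(x)|\leq\br{x_n}^p$.
\item[(C)] There is $p$ such that $w(x_n)^p\,\bigl(n+|\varphi_n'(x)|\bigr)\leq\br{x_n}^p$.
\item[(D)] For every $\ep>0$ there is $p$ such that $\br x+|\varphi_n'(x)|\leq e^{\ep n}\br{x_n}^p$.
\end{itemize}
We start with two consequences of Theorem \ref{symbols}. The second one explains why higher derivatives are absent from these conditions.

\begin{lem}\label{local}
For every symbol $\varphi$ and every $k\geq1$ there is $c$ such that $|t-x|\leq\br{\varphi(x)}^{-c}$ implies $|\varphi(t)-\varphi(x)|\leq1$ and $|\varphi^{(j)}(t)|\leq\br{\varphi(x)}^c$ for $1\leq j\leq k$.
\end{lem}
\begin{proof}
Let $|\varphi^{(j)}|\leq\br\varphi^p$ for $j\leq k$. On the largest interval around $x$ where $|\varphi-\varphi(x)|\leq1$, these derivatives are at most $\br{\varphi(x)}^{2p}$. By the mean value theorem the interval extends at least $\br{\varphi(x)}^{-2p}$ to each side.
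\end{proof}

\begin{lem}\label{higher}
Let $M_n(x)$ be the largest of the numbers $n$, $\br{x_m}$ and $|\varphi_{m-l}'(x_l)|$, where $0\leq l\leq m\leq n$. For every $k$ there is $C$ such that, for all $g\in\Sc$ and $j\leq k$,
$$\br x^k|(g\circ\varphi_n)^{(j)}(x)|\leq M_n(x)^C\max_{i\leq k}|g^{(i)}(x_n)|.$$
\end{lem}
\begin{proof}
It suffices to show $|\varphi_n^{(j)}(x)|\leq M_n(x)^{C}$ for each $j\geq1$. This is clear for $j=1$. For $j\geq2$, Fa\`a di Bruno's formula gives $\varphi_{m+1}^{(j)}(x)=\varphi'(x_m)\varphi_m^{(j)}(x)+e_m$. Here $e_m$ is a fixed polynomial in the derivatives of $\varphi$ at $x_m$ and in the $\varphi_m^{(i)}(x)$ with $1\leq i<j$. By Theorem \ref{symbols} and induction on $j$, $|e_m|\leq M_n(x)^C$ for $m<n$. Finally, $\varphi_n^{(j)}(x)=\sum_{m<n}\varphi_{n-m-1}'(x_{m+1})e_m$.
\end{proof}

A symbol has infinite limits at $\pm\infty$, and it is surjective exactly when they differ. Conjugation by $x\mapsto-x$ changes neither the spectrum nor (A)--(D). So in the proofs \emph{we assume that a non surjective symbol tends to $+\infty$ at both ends}.

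The \emph{core} of $\varphi$ is $K=\bigcap_n\varphi_n(\R)$. It is $\R$, a half-line $[a,\infty)$ or the empty set, and it contains all periodic points. Hence $v>0$ outside $K$. For $y\in K$ the compact sets $\varphi^{-1}(y)\cap\varphi_n(\R)$ are nested and nonempty, so $\varphi(K)=K$. If $g$ has compact support disjoint from $K$, then $T^ng=0$ for large $n$.

We call $\varphi$ \emph{progressive} if it tends to $+\infty$ at both ends and $v\geq0$. Part (b) of the next lemma is a weighted form of Glaeser's inequality \cite{Gl}.

\begin{lem}\label{prog}
Let $\varphi$ be progressive. There is $c$ such that, for all $x$ and $0\leq m\leq n$:
\begin{itemize}
\item[(a)] $\br{x_m}\leq\br{x_n}^c$.
\item[(b)] If $w(x)<1$, then $|\varphi'(x)-1|\leq\br x^c\,w(x)^{1/2}$.
\item[(c)] If $w(x_n)>0$, then $w(x_m)^{-1/2}\leq w(x_n)^{-1/2}+(n-m)\br{x_n}^c$.
\item[(d)] If $\delta=w(x_n)\br{x_n}^{-c}>0$, then the functions $g_{x_n,\delta}\circ\varphi_l$, $l\neq n$, vanish on a common neighbourhood of $x$.
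\end{itemize}
Moreover:
\begin{itemize}
\item[(e)] If $n\leq\br{x_n}^p$ for all $x$ and $n$, then $w(x)\geq\br x^{-C}$ for all $x$.
\end{itemize}
\end{lem}
\begin{proof}
(a) We have $\br x\leq\br{x_1}^C$, and $\min\varphi\leq x_m\leq x_n$ for $m\geq1$.

(b) Let $v(x)\leq1$. By Lemma \ref{local} there is $c_1$ such that
\begin{equation}\label{taylor}
0\leq v(x+s)\leq v(x)+sv'(x)+\br x^{c_1}s^2\qquad\text{for }|s|\leq\br x^{-c_1}.
\end{equation}
If $v(x)>0$, take $s=\pm\br x^{-c_1}v(x)^{1/2}$. If $v(x)=0$, then $v'(x)=0$.

(c) If $0<v(x)\leq\br x^{-c_1}$, then (b) and \eqref{taylor} with $s=v(x)$ give $v(x_1)\leq v(x)(1+\br x^Cv(x)^{1/2})$. Since $(1+t)^{-1/2}\geq1-t$, we get
$$w(x)^{-1/2}\leq w(x_1)^{-1/2}+\br x^C.$$
This also holds, trivially, when $v(x)>\br x^{-c_1}$. Now iterate and use (a).

(d) By (c), $w(x_{n-1})\geq w(x_n)\br{x_n}^{-C}$ when $n\geq1$. Thus, for large $c$, the points $x_0,\dots,x_{n-1}$ lie to the left of the support of $g_{x_n,\delta}$ and $x_{n+1}$ lies to its right. This persists near $x$, and all orbits are nondecreasing.

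(e) Let $n$ be the last index with $x_n\leq x+1$. Then $n\leq\br x^C$, and $w(x_m)\geq1/(n+1)$ for some $m\leq n$. Apply (c) to the indices $0$ and $m$.
\end{proof}

\begin{proposition}\label{suff}
A symbol satisfying (C) is the identity or is progressive, and $(A)\Rightarrow(B)\Rightarrow(C)\Rightarrow(D)$. The spectrum is contained in $\{0\}$ under (A), in $\D$ under (B), and in $\overline\D$ under (D).
\end{proposition}
\begin{proof}
The first two implications are obvious. Assume (C). A point of $K$ is of the form $x_n$ for every $n$, so $w=0$ on $K$. Hence $\varphi$ is the identity, which satisfies (D), or $\varphi$ is progressive. In the latter case fix $\ep>0$. By Lemma \ref{prog}(b) there is $q$ such that $|\varphi'(y)|\leq e^\ep$ whenever $w(y)\leq\br y^{-q}$. Let $m<n$ be the last index with $w(x_m)>\br{x_m}^{-q}$. By (C) and Lemma \ref{prog}(a),
$$|\varphi_n'(x)|\leq|\varphi_m'(x)|\,|\varphi'(x_m)|\,e^{\ep n}\leq e^{\ep n}\br{x_n}^C.$$
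If there is no such index, then $|\varphi_n'(x)|\leq e^{\ep n}$. Together with Lemma \ref{prog}(a), this proves (D).

Under (D), two applications of the condition show that for every $\ep>0$ there is $p$ with $M_n(x)\leq e^{\ep n}\br{x_n}^p$. By Lemma \ref{higher}, for all $k$ and $\ep>0$ there is $r$ with $\|T^ng\|_k\leq e^{\ep n}\|g\|_r$. Under (B) we have $M_n(x)\leq\br{x_n}^C$. So for all $k$ and $s$ there is $r$ with $\|T^ng\|_k\leq n^{-s}\|g\|_r$ for $n\geq1$. Under (A), $n^{-s}$ can be replaced by $2^{-sn}$. In each case the Neumann series $-\sum\lambda^{-n-1}T^n$ converges for $\lambda$ outside the stated set and inverts $T-\lambda$.
\end{proof}

\section{The spectrum on the unit circle}

For $|\lambda|=1$, the first term in \eqref{iter} need not tend to zero. We get around this by applying the resolvent twice.

\begin{lem}\label{fejer}
Let $\lambda\in\T\setminus\sigma(T)$, and let $(y_n)_{n\geq-N}$ satisfy $\varphi(y_n)=y_{n+1}$. Then, for $g\in\Sc$,
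$$\Bigl|\sum_{|n|<N}(N-|n|)\lambda^{-n}g(y_n)\Bigr|\leq4\|R^2g\|_0.$$
\end{lem}
\begin{proof}
Put $u_n=\lambda^{-n}(R^2g)(y_n)$. Then $\lambda^{-n}g(y_n)=\lambda^2(u_{n+2}-2u_{n+1}+u_n)$, and the sum equals $\lambda^2(u_{N+1}-2u_1+u_{-N+1})$.
\end{proof}

\begin{proposition}\label{core}
If $\T\not\subset\sigma(T)$, then $\varphi_2$ is the identity on $K$.
\end{proposition}
\begin{proof}
We first show that every $y\in K$ is recurrent, that is, it belongs to the closure of $\{\varphi_n(y):n\geq1\}$. Define $\psi:K\to K$ by $\psi(y)=\max\varphi^{-1}(y)$. By the intermediate value theorem, $\psi$ is increasing if $\varphi(+\infty)=+\infty$ and decreasing otherwise. Hence the sequences $\psi_{2n}(y)$ and $\psi_{2n+1}(y)$ are monotone, and their finite limits are fixed by $\varphi_2$.

Suppose that $y$ is not recurrent. It is then not periodic, so it is not in the closure of $\{\psi_n(y):n\geq1\}$ either. Put $y_n=\varphi_n(y)$ and $y_{-n}=\psi_n(y)$ for $n\geq0$. Some $g\in\Sc$ has $g(y_0)=1$ and $g(y_n)=0$ for $n\neq0$. Lemma \ref{fejer} gives $N\leq4\|R^2g\|_0$ for all $N$, which is absurd.

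Let $F$ be the set of fixed points of $\varphi_2$. By recurrence, no point of $K\setminus F$ is mapped into $F$. So $\varphi_2$ maps each component of $K\setminus F$ into a component. If both ends of a component lie in $F\cup\{\pm\infty\}$, then $\varphi_2$ fixes these ends, and the component is mapped into itself. At most one component is not of this kind, namely the one containing $a$ when $K=[a,\infty)$. Therefore the $\varphi_2$-orbit of a point $y\in K\setminus F$ eventually stays in one component. There it is monotone, and it tends to a point of $F\cup\{\pm\infty\}$. Such a $y$ is not recurrent. Thus $K=F$.
\end{proof}

The Neumann series may diverge under (C), since orbits can slow down or stop. The operator $\Delta=T-I$ produces functions that are small exactly where this happens.

\begin{lem}\label{flat}
Let $\varphi$ be progressive and $g\in\Sc$. For $0\leq j\leq N$ and every $s$ there is $C$ such that (with $0^0=1$)
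$$|(\Delta^Ng)^{(j)}(y)|\leq C\,w(y)^{(N-j)/2}\br y^{-s},\qquad y\in\R.$$
\end{lem}
\begin{proof}
The case $j=N$ is trivial. Assume the statement for $h=\Delta^Ng$, and let us estimate $(\Delta h)^{(j)}(y)$ for $j\leq N$. Fix a large $q$. If $w(y)>\br y^{-q}$, the bound follows from $\Delta h\in\Sc$. Otherwise $w(y)=v(y)$, and Lemma \ref{local} gives $w\leq\br y^Cw(y)$ on $[y,y_1]$, where $y_1=\varphi(y)$. By Fa\`a di Bruno's formula,
$$(\Delta h)^{(j)}(y)=\bigl(h^{(j)}(y_1)-h^{(j)}(y)\bigr)+h^{(j)}(y_1)\bigl(\varphi'(y)^j-1\bigr)+\sum_{i<j}h^{(i)}(y_1)B_i(y)$$
with $|B_i(y)|\leq\br y^C$. Each of the three terms is bounded by $w(y)^{(N+1-j)/2}$ times a rapidly decreasing function. For the first we use the mean value theorem on $[y,y_1]$, which has length $w(y)$. For the second we use Lemma \ref{prog}(b). For the third we use $N-i\geq N+1-j$.
\end{proof}

\begin{thm}\label{circle}
Let $\varphi$ be a symbol with $\varphi_2\neq\id$.
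\begin{itemize}
\item[(a)] $1\notin\sigma(C_\varphi)$ if and only if (B) holds.
\item[(b)] For $\lambda\in\T\setminus\{1\}$, we have $\lambda\notin\sigma(C_\varphi)$ if and only if (C) holds.
\end{itemize}
\end{thm}
\begin{proof}
\emph{Necessity.} Let $\lambda\in\T\setminus\sigma(T)$. By Proposition \ref{core}, $K\neq\R$. A continuous involution of a closed half-line is the identity, so $v=0$ on $K$ and $\varphi$ is progressive.

Fix $x$ and $n$ with $w(x_n)>0$. Let $g=g_{x_n,\delta}$ be as in Lemma \ref{prog}(d). By \eqref{cont},
$$\|R^2g\|_0+\|Rg\|_1\leq(\br{x_n}/w(x_n))^C.$$
Lemma \ref{fejer}, with $N=n$ and $y_j=x_{n+j}$, gives $n\leq4\|R^2g\|_0$.

Next put $f=Rg$. For $t$ near $x$ and $m>n$, formula \eqref{iter} reads
$$f(t_m)=\lambda^m\bigl(f(t)+\lambda^{-n-1}g(t_n)\bigr).$$
The left side converges as $m\to\infty$, because $(t_m)$ is monotone. If $\lambda\neq1$, the bracket must vanish. If $\lambda=1$, then $\varphi$ has no fixed point, since every function in the range of $T-I$ would vanish there. So $t_m\to\infty$, and the bracket vanishes again. Thus $f=-\lambda^{-n-1}g\circ\varphi_n$ near $x$, and $|\varphi_n'(x)|\leq\|Rg\|_1$. This proves (C).

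If $\lambda=1$, we also have $Rg=-\sum_mg\circ\varphi_m$ pointwise for every $g$. By Lemma \ref{prog}(a) there is $g\geq0$ equal to $1$ on $[x_0,x_n]$ with $\|g\|_r\leq\br{x_n}^C$. Hence $n\leq\br{x_n}^C$. By Lemma \ref{prog}(e), (C) now implies (B).

\par\medskip
\emph{Sufficiency.} For (a) see Proposition \ref{suff}. Assume (C), so that $\varphi$ is progressive. By (C) and Lemma \ref{prog}(a) and (c),
$$M_n(x)\leq(\br{x_n}/w(x_n))^C\qquad\text{whenever }w(x_n)>0.$$
Fix $g\in\Sc$ and $k\geq1$. If $N>k$ is large, Lemmas \ref{higher} and \ref{flat} give
$$\br x^k|(T^n\Delta^Ng)^{(j)}(x)|\leq CM_n(x)^{-2}\leq Cn^{-2},\qquad j\leq k,\ n\geq1.$$
This includes the case $w(x_n)=0$, in which the left side is zero. Since $T-\lambda=\Delta-(\lambda-1)$, the function
$$f=-\sum_{i=0}^{N-1}(\lambda-1)^{-i-1}\Delta^ig-(\lambda-1)^{-N}\sum_{n=0}^\infty\lambda^{-n-1}T^n\Delta^Ng$$
is a $C^k$ solution of $f\circ\varphi-\lambda f=g$ with $\|f\|_k<\infty$.

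There is at most one continuous solution vanishing at infinity. Indeed, for the difference $u$ of two of them, the sequence $u(x_n)=\lambda^nu(x)$ converges, so $u(x)=0$. Hence $f$ does not depend on $k$ and belongs to $\Sc$. Thus $T-\lambda$ is bijective, and its inverse is continuous by the open mapping theorem.
\end{proof}

\section{The spectrum off the unit circle}

We say that a real function \emph{alternates $k$ times} on an interval $I$ if, at some $k+1$ successive points of $I$, its values are alternately $\geq\frac12$ and $\leq-\frac12$. By the mean value theorem, applied $k$ times, a smooth function $u$ that alternates $k\geq1$ times on $I$ satisfies
\begin{equation}\label{alt}
\sup_I|u^{(k)}|\geq|I|^{-k}.
\end{equation}

\subsection{The exterior of the disc}

In the next proof we turn exponential growth of the derivative into a long chain of disjoint intervals, along which no cancellation can occur. The choice of the orbit segment is in the spirit of Pliss \cite{Pl}.

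\begin{proposition}\label{ext}
Let $|\lambda|>1$. Then $\lambda\notin\sigma(C_\varphi)$ if and only if (D) holds.
\end{proposition}
\begin{proof}
By Proposition \ref{suff}, only necessity is needed. Let $\lambda\notin\sigma(T)$. By \eqref{iter}, $Rg=-\sum_m\lambda^{-m-1}g\circ\varphi_m$ pointwise. Fix $J\geq1$ with $\sum_{j>J}|\lambda|^{-j}\leq\frac12$. Given $0<\ep<1$, take $k$ with $|\lambda|^2\leq e^{\ep k}$, and take $r$ as in \eqref{cont}.

\par\medskip
\emph{Step 1. There is $p$ such that $\br x\leq e^{\ep n}\br{x_n}^p$ for all $x$ and $n$.}

Let $p\geq1$ and $x$ be given, and choose $n$ minimizing $e^{\ep n}\br{x_n}^p$. For $l<n$ we have $\br{x_l}\geq e^{\ep/p}\br{x_n}$, so $|x_l-x_n|\geq2\ep/p$. Suppose that $n\geq J$. Let $\delta=\frac\ep p\br{x_n}^{-c}$, where $c$ is given by Lemma \ref{local} for the symbols $\varphi_0,\dots,\varphi_J$. If $l<m$ and $n-J\leq m\leq n$, then $|x_l-x_m|>\delta$. Otherwise, applying $\varphi_{n-m}$, we would get $|x_{n-m+l}-x_n|\leq\ep/p$.

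So $g=g_{x_{n-J},\delta}$ vanishes at all $x_m$ with $m\leq n$ and $m\neq n-J$. Hence $|Rg(x)|\geq\frac12|\lambda|^{-n}$. By \eqref{cont}, we get $\br x\leq C_pe^{\ep n}\br{x_n}^q$ with $q\geq1$ independent of $p$. For $n<J$ such an inequality follows from Theorem \ref{symbols}. Take $p=q$. By minimality, the inequality then holds for all $n$, and the constant can be absorbed.

\par\medskip
\emph{Step 2. A chain of expanding intervals.}

Let $X=\max_{m\leq N}\br{x_m}$. We shall prove that, for $s$ large and independent of $x$ and $N$,
\begin{equation}\label{goal}
|\varphi_N'(x)|\leq e^{3\ep N}X^{s(r+1)}.
\end{equation}
This gives (D), because $X$ can be estimated by Step 1 with $\ep/(s(r+1))$ in place of $\ep$. Put $\delta=X^{-s}$ and suppose that \eqref{goal} fails. From now on the constants $C$ are independent of $s$.

There is $\kappa\in(0,1)$, depending only on $r$, with the following property for large $s$. If $m<N$ and $I\ni x_m$ is an interval with $|I|\leq\delta$, then
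\begin{itemize}
\item[(i)] $|\varphi'|\geq e^{-\ep}|\varphi'(x_m)|$ on $I$, provided that $|\varphi'(x_m)|\geq\delta^{1/2}$;
\item[(ii)] $|\varphi(I)|\geq\kappa|\varphi'(x_m)|\,|I|$, provided that $|\varphi'(x_m)|\geq\delta^{r+1}$.
\end{itemize}
Indeed, by Lemma \ref{local} the derivatives of $\varphi$ up to order $r+3$ are at most $X^C$ on $I$. This gives (i). For (ii), let $P$ be the Taylor polynomial of degree $r+2$ at $x_m$. By Markov's inequality, its oscillation on $I$ is at least $2\kappa|\varphi'(x_m)||I|$ for a suitable $\kappa$. On the other hand, $|\varphi-P|\leq X^C|I|^{r+3}\leq X^C\delta|\varphi'(x_m)||I|$ on $I$.

Put $b_m=e^{-\ep}|\varphi'(x_m)|$ if $|\varphi'(x_m)|\geq\delta^{1/2}$, and $b_m=\kappa|\varphi'(x_m)|$ otherwise. If the second case occurs $N'$ times, then $1\leq|\varphi_N'(x)|\leq X^{CN}\delta^{N'/2}$. So $N'\leq2CN/s$, and $\kappa^{N'}\geq e^{-\ep N}$ for large $s$. Consequently
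$$\prod_{m<N}(e^{-\ep}b_m)>\delta^{-r-1}.$$
Choose a shortest block of consecutive indices over which the product exceeds $\delta^{-r-1}$, and renumber it as $0,\dots,n-1$. The product over a proper sub-block is at most $\delta^{-r-1}$. Hence the product over any nonempty initial or final sub-block exceeds $1$, and each factor exceeds $\delta^{r+1}$. Also $n\geq s/C$, because $b_m\leq X^C$.

By (i) and (ii) we can choose successively compact intervals $I_m\ni x_m$, $0\leq m\leq n$, with $I_{m+1}\subset\varphi(I_m)$ and $|I_m|=\delta/(b_m\cdots b_{n-1})$. These lengths satisfy
$$|I_n|=\delta,\qquad |I_m|\leq e^{-\ep(n-m)}\delta,\qquad |I_0|\leq e^{-\ep n}\delta^{r+2}.$$

\par\medskip
\emph{Step 3. Making the chain disjoint.}

Fix $L\geq J$ with $\sum_{j>L}e^{-\ep j}\leq\frac12$. For large $s$ we have $n>L$, and $b_m\geq X^{-CL}\geq\delta^{1/2}$ for $n-L\leq m<n$. By (i), for $1\leq j\leq L$ the map $\varphi_j$ has an inverse branch $\theta_j:I_n\to I_{n-j}$ with Lipschitz constant at most $e^{-\ep}$.

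The intervals $I_m$ with $m<n-L$ have total length at most $\delta/2$. So some compact interval $U\subset I_n$ with $|U|\geq\delta/(3n)$ misses all of them. The set $U\setminus\theta_j(U)$ contains a compact interval of length $\frac13(1-e^{-\ep})|U|$. Shrinking $U$ in this way $L$ times, we obtain $U\cap\theta_j(U)=\emptyset$ for $1\leq j\leq L$, and still $|U|\geq\delta/(Cn)$.

Put $U_n=U$ and $U_{n-j}=\theta_j(U)$ for $j\leq L$. Continue backwards with compact intervals $U_m\subset I_m$ such that $\varphi(U_m)=U_{m+1}$. Then $U_n$ meets no other $U_m$. It follows that $U_0,\dots,U_n$ are pairwise disjoint, since for $l<m$ the map $\varphi_{n-m}$ sends $U_l\cap U_m$ into $U_{n-m+l}\cap U_n$.

\par\medskip
\emph{Step 4. The contradiction.}

We have $|U_{n-J}|\geq X^{-C}\delta/n$. Rescaling a fixed function, we find a real $g$ supported in $U_{n-J}$, with $|g|\leq1$ and $\|g\|_r\leq(X^Cn/\delta)^r$, that takes the values $\pm1$ alternately at $k+1$ points. By Step 3,
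$$|\lambda^{n-J+1}Rg+g\circ\varphi_{n-J}|\leq\tfrac12\qquad\text{on }U_0.$$
Since $\varphi_{n-J}(U_0)=U_{n-J}$, the real part of $\lambda^{n-J+1}Rg$ alternates $k$ times on $U_0$. By \eqref{alt} and \eqref{cont},
$$|\lambda|^{2n}\delta^{-r-2}\leq|U_0|^{-k}\leq|\lambda|^n(X^Cn/\delta)^r.$$
As $n^r|\lambda|^{-n}$ is bounded, this gives $X^{2s}\leq X^C$, which is false for large $s$.
\end{proof}

\subsection{The interior of the disc}

We call a symbol \emph{invertible} if it is bijective and its inverse is a symbol. This is equivalent to $0\notin\sigma(T)$. Indeed, if $T$ is bijective, then $\varphi$ is injective and its range is dense and closed, and $T^{-1}=C_{\varphi^{-1}}$.

\begin{proposition}\label{int}
Let $0<|\lambda|<1$. Then $\lambda\notin\sigma(C_\varphi)$ if and only if either (A) holds, or $\varphi$ is invertible and $\varphi^{-1}$ satisfies (D).
\end{proposition}
\begin{proof}
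For invertible $T$ we have $\sigma(T^{-1})=\{1/\lambda:\lambda\in\sigma(T)\}$. In view of Propositions \ref{suff} and \ref{ext}, it is enough to assume $\lambda\notin\sigma(T)$ and prove that (A) holds or $\varphi$ is invertible.

\par\medskip
\emph{Step 1. $\varphi$ is injective on $K$.} Let $(y_{-n})_{n\geq0}$ be any backward orbit of a point $y=y_0\in K$. By \eqref{iter},
\begin{equation}\label{back}
Rg(y)=\sum_{n\geq1}\lambda^{n-1}g(y_{-n}),\qquad g\in\Sc.
\end{equation}
So the finite measure on the right does not depend on the backward orbit. Suppose that $\varphi(u)=\varphi(u')=y$ for distinct $u,u'\in K$. One of them, say $u$, is not periodic. A backward orbit through $u$ gives mass $1$ to $u$. Hence every backward orbit through $u'$ contains $u$. Then $u'=\varphi_j(u)=\varphi_j(u')$ for some $j\geq1$. But now $u'$ has a periodic backward orbit, which cannot contain $u$.

Thus $\varphi$ is a homeomorphism of $K$. We denote its inverse by $\psi$.

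\par\medskip
\emph{Step 2. If $\varphi_2(b)=b$, then $|\varphi_2'(b)|\geq1$.} Otherwise there are $\ep>0$ and a nondegenerate compact interval $U\subset K$ near $b$ such that the $\varphi_n(U)$, $n\geq0$, are pairwise disjoint and $|\varphi_n(U)|\leq Ce^{-\ep n}$. Take $k$ with $|\lambda|e^{\ep k}>1$, and a real $g$ supported in $U$ that alternates $k$ times. By \eqref{back}, $Rg=\lambda^{n-1}g\circ\psi_n$ on $\varphi_n(U)$ for $n\geq1$. By \eqref{alt}, $(Rg)^{(k)}$ is unbounded, a contradiction.

\par\medskip
We now distinguish three cases.

(a) $K=\R$. We show that $\varphi$ is invertible. By Theorem \ref{symbols} and the formula for the derivatives of an inverse function, it suffices to prove
\begin{equation}\label{inv}
\br{\varphi(y)}\leq\br y^C,\qquad|\varphi'(y)|\geq\br y^{-C}.
\end{equation}
Let $j=1$ if $\varphi$ is increasing and $j=2$ if it is decreasing. Put $\delta=\br y^{-q}$ with $q$ large. In the decreasing case, Step 2 gives \eqref{inv} near the fixed point $b$, so we may assume $|y-b|\geq\delta$.

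Suppose first that $|\psi_j(y)-y|\geq\delta$, and let $g=g_{y,\delta}$. For $t$ near $y$, no $\psi_n(t)$ with $n\geq1$ lies in the support of $g$. Indeed, the sequence $\psi_{jn}(t)$ is monotone, and in the decreasing case the odd iterates lie on the other side of $b$. By \eqref{back}, $(Rg)\circ\varphi=g$ near $y$. Since $\|Rg\|_1\leq\br y^C$, the value and the derivative of this identity at $y$ give \eqref{inv}.

Suppose now that $x=\psi_j(y)$ satisfies $|x-y|<\delta$. Apply Lemma \ref{local} to $\varphi_j$ at $x$. On $I=[x-2\delta,x+2\delta]$ we have $|\varphi_j-y|\leq1$, and $\varphi_j'$ varies by at most $\frac14$. If $|\varphi_j'(y)|\leq\frac14$, then $\varphi_j$ is a contraction of $I$ into itself, contrary to Step 2. So $|\varphi_j'(y)|>\frac14$ and $|\varphi_j(y)-y|\leq1$. With Theorem \ref{symbols}, this gives \eqref{inv}.

(b) $K=[a,\infty)$. We show that this cannot happen. The homeomorphism $\varphi|_K$ is increasing and fixes $a$, so $\varphi'(a)\geq1$ by Step 2. Since $v>0$ to the left of $a$, we get $\varphi'(a)=1$. The orbit of a point $x<a$ close to $a$ increases strictly to $a$. Its gaps $d_n=x_{n+1}-x_n$ satisfy $d_{n+1}/d_n\to1$.

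Let $g=g_{x_n,\delta_n}$ with $\delta_n=\min\{d_{n-1},d_n\}$. Its support misses $K$, so $Rg=-\sum_m\lambda^{-m-1}T^mg$, a finite sum. Hence $|\lambda|^{-n-1}=|Rg(x)|\leq C\delta_n^{-r}$. This is impossible, because $\delta_n^{1/n}\to1$.

(c) $K=\emptyset$. Then $\varphi$ is progressive, $w>0$ and $x_n\to\infty$. Take $g$ as in Lemma \ref{prog}(d). Again $Rg$ is a finite Neumann sum, so $Rg=-\lambda^{-n-1}g\circ\varphi_n$ near $x$. By \eqref{cont} there is $p$ with
\begin{equation}\label{esc}
|\lambda|^{-n}\bigl(1+|\varphi_n'(x)|\bigr)\leq(\br{x_n}/w(x_n))^p.
\end{equation}
Thus $w(x_m)\leq\br{x_m}\gamma^m$ for all $m$, where $\gamma=|\lambda|^{1/p}<1$. Suppose that $2\br{x_n}\gamma^n<1-\gamma$ for some $x$ and $n$. Induction on $m\geq n$ gives $x_m\leq x_n+1$ and $v(x_m)<(1-\gamma)\gamma^{m-n}$, contrary to $x_m\to\infty$. Therefore $2^n\leq\br{x_n}^C$ for all $x$ and $n$. Now Lemma \ref{prog}(e) and \eqref{esc} give (A).
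\end{proof}

\section{Classification of the spectra}

\begin{thm}\label{main}
Let $\varphi$ be a symbol for $\Sc(\R)$.
\begin{itemize}
\item[(1)] If $\varphi=\id$, then $\sigma(C_\varphi)=\{1\}$. If $\varphi_2=\id\neq\varphi$, then $\sigma(C_\varphi)=\{-1,1\}$.
\item[(2)] If $\varphi$ is invertible and $\varphi_2\neq\id$, then
$$\sigma(C_\varphi)=\begin{cases}
\T&\text{if both $\varphi$ and $\varphi^{-1}$ satisfy (D),}\\
\overline\D\setminus\{0\}&\text{if only $\varphi$ satisfies (D),}\\
\C\setminus\D&\text{if only $\varphi^{-1}$ satisfies (D),}\\
\C\setminus\{0\}&\text{if neither does.}
\end{cases}$$
\item[(3)] If $\varphi$ is not invertible, then
$$\sigma(C_\varphi)=\begin{cases}
\{0\}&\text{if (A) holds,}\\
\D&\text{if (B) holds and (A) fails,}\\
\D\cup\{1\}&\text{if (C) holds and (B) fails,}\\
\overline\D&\text{if (D) holds and (C) fails,}\\
\C&\text{if (D) fails.}
\end{cases}$$
\end{itemize}
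All eleven sets occur.
\end{thm}
\begin{proof}
In (1) we have $T^2=I$ and $T\neq-I$, and $T=I$ only for $\varphi=\id$. In (2), conditions (A), (B) and (C) fail by Proposition \ref{suff}, and $0\notin\sigma(T)$. In (3), $0\in\sigma(T)$. In both cases every $\lambda\neq0$ is settled by Theorem \ref{circle} and Propositions \ref{ext} and \ref{int}. The two examples below prove the last assertion.
\end{proof}

\begin{example}
The identity gives $\{1\}$. By \cite{FGJ1}, the symbols $-x$, $x+1$, $2x$ and $\sqrt{x^2+1}$ give $\{-1,1\}$, $\T$, $\C\setminus\{0\}$ and $\D$, respectively. By \cite{FGJ2}, the symbols $x^2+1$, $x^2+\frac14$, $x^2$ and $x+x^3$ give $\{0\}$, $\overline\D$, $\C$ and $\overline\D\setminus\{0\}$. The inverse of $x+x^3$ therefore gives $\C\setminus\D$.
\end{example}

\begin{example}\label{new}
Let $\varphi(x)=\log(e^x+e^{-x})$, or let $\varphi$ be a smooth convex function with $\varphi(x)=x$ for $x\geq0$ and $\varphi(x)=-1-x$ for $x\leq-1$. Then $\sigma(C_\varphi)=\D\cup\{1\}$.
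\end{example}
\begin{proof}
Both functions are progressive symbols with $|\varphi'|\leq1$. So $|\varphi_n'|\leq1$ and $v$ is nonincreasing. Hence $(n-1)v(x_n)\leq x_n-x_1\leq\br{x_n}^C$ for $n\geq1$, and (C) holds. Since $v(x)\leq e^{-2x}$ for $x\geq0$, (B) fails by Lemma \ref{prog}(e).
\end{proof}

The Waelbroeck spectrum $\sigma^*(T)$ consists of the points that have no neighbourhood on which the resolvent exists and is equicontinuous.

\begin{corollary}
Every symbol satisfies $\sigma^*(C_\varphi)=\overline{\sigma(C_\varphi)}$.
\end{corollary}
\begin{proof}
The set $\sigma^*(T)$ is closed and contains $\sigma(T)$. In case (1) the resolvent is $(1-\lambda^2)^{-1}(T+\lambda)$, or $(1-\lambda)^{-1}I$ for the identity. In the other cases, outside $\overline{\sigma(T)}$ it is $-\sum\lambda^{-n-1}T^n$ or $\sum\lambda^nT^{-n-1}$. The estimates in the proof of Proposition \ref{suff} give local equicontinuity.
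\end{proof}

\section{Several variables}

Already in the plane, the spectrum on the circle depends on arithmetic.

\begin{example}\label{rot}
For $\zeta\in\T$, let $\varphi(z)=\zeta z$ on $\C=\R^2$. The complex Hermite functions identify $\Sc(\R^2)$ with the space of rapidly decreasing sequences indexed by pairs $a,b\geq0$. In this basis $C_\varphi$ is diagonal, with entries $\zeta^{a-b}$. So $\lambda\notin\sigma(C_\varphi)$ if and only if there is $N$ with $|\zeta^k-\lambda|\geq\br k^{-N}$ for all $k\in\Z$. The spectrum is therefore a subset of $\T$ of measure zero that contains $\zeta$. As $\zeta$ varies, these sets cover $\T$, so uncountably many of them are distinct.
\end{example}

For surjective symbols, Proposition \ref{core} survives in the sense of Baire category. The second half of the next proof is a harmonic analysis argument of the kind used for the Kamowitz--Scheinberg theorem; see \cite{Jo}.

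\begin{proposition}
Let $\varphi$ be a surjective symbol for $\Sc(\R^d)$ with $\varphi_q\neq\id$ for all $q\geq1$. Then $\sigma(C_\varphi)\cap\T$ is residual in $\T$.
\end{proposition}
\begin{proof}
Suppose not. Then, for some $r$, the set of $\lambda\in\T\setminus\sigma(T)$ with $\|(T-\lambda)^{-2}g\|_0\leq r\|g\|_r$ for all $g$ is dense in an open arc $\Gamma$. Choose $q$ such that every $\lambda\in\T$ with $\lambda^q\neq1$ has a positive power in $\Gamma$.

For $a\in\ell^\infty(\Z)$, let $\mathrm{sp}(a)$ be the support of the distribution $\sum a_n\lambda^{-n}$ on $\T$. Fix a full orbit $(y_n)_{n\in\Z}$. The sequences $(g(y_{n-m}))_n$, with $g\in\Sc(\R^d)$ and $m\in\Z$, form a translation invariant algebra. Let $\mathcal A$ be its closure in $\ell^\infty(\Z)$. Lemma \ref{fejer} holds in any dimension. It shows that the Fej\'er means of the distributions attached to these sequences tend to zero uniformly on $\Gamma$. So $\mathrm{sp}(a)\cap\Gamma=\emptyset$ for all $a\in\mathcal A$.

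Suppose that $\lambda\in\mathrm{sp}(a)$ and $\lambda^k\in\Gamma$ for some $a\in\mathcal A$ and $k\geq1$. Convolving $a$ with a summable sequence, we get a nonzero $b\in\mathcal A$ with $\mathrm{sp}(b)$ in a small arc around $\lambda$. Then $\mathrm{sp}(b^k)\subset\Gamma$, so $b^k=0$, a contradiction. Hence $\mathrm{sp}(a)$ consists of $q$-th roots of unity, and the bounded sequence $a$ has period $q$. Every point lies on a full orbit, so $\varphi_q=\id$.
\end{proof}

Without surjectivity there is much more freedom. We first encode a $G_\delta$ set in a multiplier.

\begin{lem}\label{mult}
Let $G\subset\T$ be a $G_\delta$ set. There is a smooth $\mu:\R\to\overline\D$, vanishing on $(-\infty,1]$ and with derivatives of polynomial growth, such that
$$G=\Bigl\{\zeta\in\T:\ \inf_y\br y^N|\mu(y)-\zeta|=0\text{ for every }N\Bigr\}.$$
\end{lem}
\begin{proof}
Write $\T\setminus G=\bigcup_{n\geq1}F_n$ with $F_n$ closed. For $j\geq2$, take smooth functions $\chi_{n,j}:\T\to[0,1]$ equal to $1$ within distance $1/j$ of $F_n$ and to $0$ beyond distance $3/j$. They can be chosen with $k$-th derivatives at most $C_kj^k$, uniformly in $n$. Put $h_j=\sum_nj^{-n}\chi_{n,j}$, so that $0\leq h_j\leq1$. Let $\beta:\R\to[0,1]$ be smooth, supported in $(0,10)$ and equal to $1$ on $[1,9]$. Define
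$$\mu(y)=\sum_{j\geq2}\beta(y-10j)\bigl(1-h_j(e^{iy})\bigr)e^{iy}.$$

If $\zeta\in G$ and $N$ is given, then $h_j(\zeta)\leq2j^{-N-1}$ for large $j$. Moreover $|\mu(y)-\zeta|=h_j(\zeta)$ for some $y\in[10j+1,10j+9]$. So the infimum is zero.

Now let $\zeta\in F_n$ and $y\in[10j,10j+10]$. If $|e^{iy}-\zeta|\leq1/j$, then $|\mu(y)|\leq1-j^{-n}$. Otherwise $|\mu(y)-\zeta|\geq\frac12|e^{iy}-\zeta|\geq1/(2j)$. So the infimum is positive for $N=n$.
\end{proof}

\begin{thm}\label{wild}
Let $d\geq3$, and let $G\subset\T$ be a nonempty $G_\delta$ set. There is a symbol $\Phi$ for $\Sc(\R^d)$ with
$$\sigma(C_\Phi)=\D\cup\{\zeta^k:\ \zeta\in G,\ k\in\Z\}.$$
\end{thm}
\begin{proof}
Let $\mu$ be as in Lemma \ref{mult}, and let $\varphi$ be the second symbol of Example \ref{new}. Note that $\varphi\geq-\frac12$ and $\varphi([-1,1])\subset[-1,1]$. Take a smooth $\tau\geq0$ with $\tau=0$ on $[0,1]$ and $\tau(t)=t$ for large $t$. On $\R\times\C\times\R^{d-3}$ define
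$$\Phi(y,z,u)=\Bigl(\varphi(y)+\tau(|z|^2+|u|^2),\ \frac{\mu(y)z}{\sqrt{1+|z|^2}},\ 0\Bigr).$$
Its derivatives have polynomial growth and $|(y,z,u)|\leq C\br{\Phi(y,z,u)}$. So $\Phi$ is a symbol.

The range of $\Phi$ lies in $Z=[-1,\infty)\times\overline\D\times\{0\}$. Let $\Sc(Z)$ be the space of smooth functions on $Z$ that decrease rapidly with all derivatives. Let $A:\Sc(\R^d)\to\Sc(Z)$ be the restriction, and let $B:\Sc(Z)\to\Sc(\R^d)$ be composition with $\Phi$. The operators $C_\Phi=BA$ and $S=AB$ have the same nonzero spectrum, and $0\in\sigma(C_\Phi)$. It remains to study
$$Sf(y,z)=f\bigl(\varphi(y),\ \mu(y)z(1+|z|^2)^{-1/2}\bigr).$$

\emph{Points in the spectrum.} The projection $f\mapsto f(y,0)$ commutes with $S$. On its range, $S$ is composition with $\varphi$ on $[-1,\infty)$. By the same factorization, this operator has the nonzero spectrum of $C_\varphi$. Hence $\D\cup\{1\}\subset\sigma(C_\Phi)$.

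For $k\geq1$ and $y\geq0$, the Wirtinger derivative satisfies
$$\partial_z^k(Sf-\lambda f)(y,0)=(\mu(y)^k-\lambda)\,\partial_z^kf(y,0).$$
If $\lambda\notin\sigma(S)$, apply this to the solution with right-hand side $(t,z)\mapsto\rho(t-y)z^k$. We get $|\mu(y)^k-\lambda|\geq\br y^{-C}$ for $y\geq0$. This fails for $\lambda=\zeta^k$ with $\zeta\in G$. Negative powers follow by complex conjugation.

\par\medskip
\emph{Points outside the spectrum.} Let $|\lambda|\geq1$, and suppose that $\lambda$ is not an integer power of an element of $G$. In particular $\lambda\neq1$. We claim that for all integers $a,b\geq0$ there is $C$ with
\begin{equation}\label{div}
|\mu(y)^a\overline{\mu(y)}^{\,b}-\lambda|\geq\br y^{-C}.
\end{equation}
This is clear if $|\lambda|>1$ or $a=b$. Otherwise the function $m\mapsto m^a\overline m^{\,b}-\lambda$ vanishes on $\overline\D$ only at the finitely many $\zeta\in\T$ with $\zeta^{a-b}=\lambda$, and its differential is invertible there. So its modulus is at least a constant times the distance to these points. None of them lies in $G$, and \eqref{div} follows from Lemma \ref{mult}.

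Fix $g\in\Sc(Z)$. We solve $Sf-\lambda f=g$ on the invariant sets $Z_1=Z\cap\{y\leq1\}$ and $Z_2=Z\cap\{y\geq0\}$. By Example \ref{new}, there is $f_0\in\Sc(\R)$ with $f_0\circ\varphi-\lambda f_0=g(\cdot,0)$ on $[-1,1]$. Since $\mu=0$ there, $\lambda^{-1}(f_0(\varphi(y))-g(y,z))$ is a smooth solution on $Z_1$.

On $Z_2$ the $n$-th iterate of $(y,z)$ is $(y,z_n)$, where
$$z_n=\frac{\mu(y)^nz}{\sqrt{1+s_n|z|^2}},\qquad s_n=\sum_{j=0}^{n-1}|\mu(y)|^{2j}\geq n|\mu(y)|^{2n}.$$
So, for $n\geq1$, we have $|z_n|\leq n^{-1/2}$, and the derivatives of $z_n$ in $(y,z)$ up to order $k$ are at most $(n\br y)^{C_k}$. Also
$$(S-\lambda)\bigl(c(y)z^a\overline z^{\,b}\bigr)=(\mu^a\overline\mu^{\,b}-\lambda)\,c(y)z^a\overline z^{\,b}+O(|z|^{a+b+2}).$$
By \eqref{div}, the Taylor terms of $g$ in $z$ and $\overline z$ can be removed one degree at a time. For every $N$ this gives $P\in\Sc(Z_2)$ such that $h=g-(S-\lambda)P$ vanishes to order $N$ on $\{z=0\}$. Then $\|S^nh\|_k\leq Cn^{C_k'-(N-k)/2}$ on $Z_2$, with $C_k'$ independent of $N$. For large $N$, the function $P-\sum_n\lambda^{-n-1}S^nh$ is therefore a $C^k$ solution on $Z_2$ with finite $k$-th norm.

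Every orbit in $Z$ converges. As in the proof of Theorem \ref{circle}, continuous solutions are therefore unique on each closed invariant subset of $Z$. So the solution on $Z_2$ does not depend on $k$, and it agrees with the solution on $Z_1$ on the overlap $\{0\leq y\leq1\}$. Thus $S-\lambda$ is bijective on $\Sc(Z)$.
\end{proof}

The empty set is also a possible value of $\sigma(C_\Phi)\cap\T$. To see this, take $\mu=0$ and $\varphi(y)=\sqrt{y^2+1}$ in the definition of $\Phi$; factoring through the first axis gives $\sigma(C_\Phi)=\D$.

Suitable choices of $G$ show that, for $d\geq3$, the set $\sigma(C_\Phi)\cap\T$ can be any cyclic subgroup of $\T$, can have any Hausdorff dimension in $[0,1]$, and can have a countably infinite complement in $\T$. For the last case, let $G$ be the set of points of $\T$ that have no power equal to $-1$. On the line, by Theorem \ref{main}, the only possibilities are $\emptyset$, $\{1\}$, $\{-1,1\}$ and $\T$.

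\end{document}
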